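\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{pro}{Proposition}
\newenvironment{proof}[1][Proof]
{\par\noindent {\em #1.} } {\hfill $\Box$\par\medskip}
\numberwithin{pro}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{An Elementary Proof of a Bernstein Theorem\\
for Special Lagrangian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsui and Wang showed that a complete minimal Lagrangian submanifold of
$\C^n$ is flat if its tangent planes have bounded slope and satisfy a
positivity condition. We deduce their theorem from integration by parts
and the Poincar\'e inequality on a Euclidean ball, and we show that
nonnegativity can replace positivity.
\end{abstract}

\section{Introduction}

By Bernstein's theorem, planes are the only entire minimal graphs in
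$\R^3$. Its analogues in higher codimension restrict the tangent planes;
see \cite{hjw} and \cite{jxy} for general submanifolds, and \cite{jx},
\cite{tw}, \cite{y}, \cite{wy}, \cite{d} and \cite{lw} for Lagrangian
ones. This note gives a short, self-contained proof of the theorem of
Tsui and Wang \cite{tw}.

Write $\C^n=\R^n\times\R^n$, with coordinates $(x,y)$ and complex
structure $J$. All submanifolds are smooth and connected. A graph over
the $x$-space is Lagrangian exactly when it has the form $y=Du(x)$. If it
is also minimal, it is special Lagrangian in the sense of Harvey and
Lawson \cite{hl}.

The hypotheses concern the Gauss map, which sends a point to its tangent
plane. As in \cite{tw}, let $\mathfrak B_K$ be the set of planes $y=Sx$,
where $S$ is symmetric and its eigenvalues satisfy $|\lambda_i|\leq K$.
We call $\lambda=(\lambda_1,\dots,\lambda_n)$ the slopes of the plane.

\vskip 10pt \noindent {\bf Theorem A} {\it A complete minimal Lagrangian
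submanifold $\Sigma\subset\C^n$ is an affine $n$-plane provided that,
after a unitary transformation, its tangent planes lie in
$\mathfrak B_K$ and their slopes satisfy
$\lambda_i\lambda_j\geq-\kappa$ for all $i,j$. Here $K>0$ and
$0\leq\kappa<\frac32$ are constants.} \vskip 10pt

Theorem A in the arXiv version of \cite{tw} is the case $\kappa=1$. The
larger range of $\kappa$ is also attributed to Tsui and Wang in
\cite{wy} and \cite{d}. Their general theorem involves the quadratic form
\[
Q_\lambda(h)=\sum_{i,j,k}(1+\lambda_i\lambda_j)h_{ijk}^2
\]
on the space $\mathcal H$ of fully symmetric tensors $h_{ijk}$ with
$\sum_i h_{iik}=0$ for every $k$.

\vskip 10pt \noindent {\bf Theorem B} {\it In Theorem A, the inequalities
$\lambda_i\lambda_j\geq-\kappa$ may be replaced by the assumption that,
at each point of $\Sigma$, the form $Q_\lambda$ is nonnegative on
$\mathcal H$.} \vskip 10pt

Theorem B of \cite{tw} assumes that $Q_\lambda$ is positive definite at
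each point. Since definiteness may be lost at infinity, proving that
statement in full leads one to the semidefinite case anyway.

The earlier proofs known to us go through tangent cones; a detailed
version is in \cite{wy}. One extracts a cone at infinity, shows that the
nonlinear condition on the slopes survives the limit, removes
singularities by dimension reduction and Allard's theorem, and applies
the strong maximum principle. The extension in \cite{d} rests on this
argument, and the recent related theorem in \cite{lw} also uses cones.
For other regions of the Grassmannian, \cite{hjw} and \cite{jxy} instead
shrink the Gauss image by means of Harnack inequalities and Green
function estimates.

We take no limit of submanifolds and use no regularity theory. One
integral identity is applied twice. With the logarithm of the volume
element as a weight, it shows that the scale-invariant $L^2$ norm of the
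curvature is small on some large balls. The Poincar\'e inequality then
bounds the density of $\Sigma$ by that of a plane, and the identity with
weight $1$ shows that $\Sigma$ is a plane. This proves Theorem A, and
Theorem B whenever $Q_\lambda$ is uniformly positive. The semidefinite
case takes some linear algebra and one more integration by parts.

Several ingredients come from earlier work. The closest is Wang's paper
on mean curvature flow \cite[\S4]{w}, where a weighted form of Huisken's
monotonicity formula yields small $L^2$ curvature and then density one at
a possible singularity. Our proof of Theorem A is a stationary version of
that argument, carried out at infinity. The passage from density one to a
plane is Step C of \cite{y}, where it is credited to Tian. For Theorem B
we extend an observation of Warren and Yuan \cite[Proposition 3.1]{wy}:
when $3+\lambda_i^2+2\lambda_i\lambda_j\geq0$ for all $i,j$, the gradient
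of $\operatorname{tr}D^2u$ vanishes wherever $Q_\lambda(h)$ does, $h$
being the second fundamental form. We also use the Lewy rotation, as in
\cite{y}.

\section{Proof of Theorems}

Unitary maps preserve minimal Lagrangian submanifolds, so we may assume
that the tangent planes of $\Sigma$ itself satisfy the hypotheses. The
projection to the $x$-space shortens tangent vectors by a factor of at
most $\sqrt{1+K^2}$. As $\Sigma$ is complete, the projection is a
covering, hence a diffeomorphism. After a translation, $\Sigma$ is
therefore parametrized by
\[
X(x)=(x,Du(x)),\qquad x\in\R^n,\qquad Du(0)=0,\qquad \|D^2u\|\leq K.
\]
The induced metric is $g=I+(D^2u)^2$, with volume element
$V=\sqrt{\det g}$; in the notation of \cite{tw}, $V=1/{*\Omega}$. We
write $\nabla$ and $\Delta$ for the gradient and Laplacian of $g$, $D$
for Euclidean derivatives, and $B_r$ for the ball $|x|<r$ in $\R^n$. The
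letter $C$ denotes constants depending only on $n$ and $K$. Thus
$I\leq g\leq CI$ and $1\leq V\leq C$.

Minimality means $\Delta X=0$. The first $n$ components of this equation
give $\Delta=\sum g^{ij}\partial_i\partial_j$, and the others give
$\sum_{i,j}g^{ij}u_{ijk}=0$. To compute at a point, we rotate the
coordinates so that $D^2u=\operatorname{diag}(\lambda_i)$ there. Then
$e_i=\partial_iX/\sqrt{g_{ii}}$ is an orthonormal basis, in which the
second fundamental form is
\[
h_{ijk}=\frac{\langle\partial_i\partial_jX,Je_k\rangle}
{\sqrt{g_{ii}g_{jj}}}=\frac{u_{ijk}}{\sqrt{g_{ii}g_{jj}g_{kk}}}.
\]
In particular $h\in\mathcal H$ and $|h|\leq|D^3u|\leq C|h|$.

We begin by rederiving a local formula from \cite{tw} and \cite{y}.

\begin{pro}\label{volume}
On a minimal Lagrangian graph,
\[
e_k(\ln V)=\sum_i\lambda_ih_{iik},\qquad \Delta\ln V=Q_\lambda(h).
\]
\end{pro}

\begin{proof}
Put $N=g^{-1}D^2u$. Then $\partial_k\ln V=\sum_{i,j}N_{ij}u_{ijk}$
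everywhere, which gives the first formula. At the chosen point,
\[
\partial_kg^{ij}=-\frac{\lambda_i+\lambda_j}{g_{ii}g_{jj}}\,u_{ijk},
\qquad
\partial_kN_{ij}=\frac{1-\lambda_i\lambda_j}{g_{ii}g_{jj}}\,u_{ijk}.
\]
Differentiating $\sum_{j,k}g^{jk}u_{ijk}=0$ in $x_i$ yields
$\Delta u_{ii}=g_{ii}\sum_{j,k}(\lambda_j+\lambda_k)h_{ijk}^2$. Hence
\[
\Delta\ln V=\sum_{i,j,k}(1-\lambda_i\lambda_j)h_{ijk}^2
+\sum_{i,j,k}\lambda_i(\lambda_j+\lambda_k)h_{ijk}^2=Q_\lambda(h),
\]
by the symmetry of $h$.
\end{proof}

For $R>0$ and a smooth function $f$ on $\Sigma$, define
\[
\eta=\Big(1-\frac{|X|^2}{R^2}\Big)_+,\qquad
I_f(R)=R^{-n}\int_\Sigma f\eta^2,\qquad
E(R)=R^{2-n}\int_\Sigma\eta^3|h|^2.
\]
The next identity is a smoothed form of the classical monotonicity
formula \cite[\S17]{s}. In it, $X^\perp$ is the normal part of $X$.

\begin{pro}\label{monotone}
For every smooth $f$,
\begin{equation}\label{mono}
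RI_f'(R)=\frac16R^{2-n}\int_\Sigma\eta^3\Delta f
+4R^{-n-2}\int_\Sigma f\eta\,|X^\perp|^2.
\end{equation}
If $f$ is bounded, then
\begin{equation}\label{small}
\liminf_{R\to\infty}R^{2-n}\int_\Sigma\eta^3\Delta f\leq0.
\end{equation}
\end{pro}

\begin{proof}
The function $\eta^3$ is $C^2$ and has compact support. Since
$\Delta|X|^2=2n$ and $\nabla|X|^2=2X^\top$, where $X^\top=X-X^\perp$, we
have
\[
\frac{R^2}{6}\Delta\eta^3=-n\eta^2+4\eta\frac{|X^\top|^2}{R^2},\qquad
R^{n+1}\frac{\partial}{\partial R}(R^{-n}\eta^2)
=-n\eta^2+4\eta\frac{|X|^2}{R^2}.
\]
Subtract, multiply by $R^{-n}f$ and integrate by parts to get
(\ref{mono}).

For (\ref{small}), add a constant to make $f\geq0$. If (\ref{small})
failed, (\ref{mono}) would give $RI_f'(R)\geq c>0$ for all large $R$, so
$I_f$ would be unbounded. But $I_f\leq C\sup f$, because $V\leq C$ and
$\eta$ vanishes for $|x|\geq R$.
\end{proof}

\begin{pro}\label{flat}
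If $\liminf_{R\to\infty}E(R)=0$, then $\Sigma$ is a plane.
\end{pro}

\begin{proof}
For $r>0$ let $v(x)=r^{-2}u(rx)$. By scaling,
$I_1(r)=\int_{B_1}G(x,Dv,D^2v)\,dx$, where
\[
G(x,y,S)=(1-|x|^2-|y|^2)_+^2\sqrt{\det(I+S^2)}.
\]
If the plane $y=b+Sx$, with $S$ symmetric, has distance $d$ from the
origin, then orthonormal coordinates $z$ on it give
\begin{equation}\label{plane}
\int_{B_1}G(x,b+Sx,S)\,dx=\int_{\R^n}(1-d^2-|z|^2)_+^2\,dz\leq c_n,
\end{equation}
where $c_n$ is the value for $d=0$. As $r\to0$, $Dv$ tends to $D^2u(0)x$
in $C^1(B_1)$, so $I_1(r)\to c_n$.

Now take $r=R/(2\sqrt{1+K^2})$, so that the cutoff $\eta$ of radius $R$
is at least $\frac34$ over $B_r$. Let $b$ and $S$ be the averages of $Dv$
and $D^2v$ over $B_1$; then $\|S\|\leq K$. Two applications of the
Poincar\'e inequality on $B_1$ give
\begin{align*}
\int_{B_1}\big(|Dv-b-Sx|^2+|D^2v-S|^2\big)\,dx
&\leq C\int_{B_1}|D^3v|^2\,dx\\
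&=Cr^{2-n}\int_{B_r}|D^3u|^2\,dx\leq CE(R).
\end{align*}
The function $G$ is Lipschitz on the set where $\|S\|\leq K$. Comparing
with (\ref{plane}), we obtain
\[
I_1(r)\leq c_n+C\sqrt{E(R)}.
\]
Thus $\liminf_{r\to\infty}I_1(r)\leq c_n$. By (\ref{mono}), $I_1$ is
nondecreasing. It is therefore constant, and (\ref{mono}) gives
$X^\perp=0$, that is, $Du(x)=D^2u(x)x$. So $Du(tx)/t$ is independent of
$t>0$, and letting $t\to0$ shows that $Du(x)=D^2u(0)x$.
\end{proof}

\begin{proof}[Proof of Theorem A]
At least one of $\lambda_i\lambda_j$, $\lambda_j\lambda_k$,
$\lambda_k\lambda_i$ is nonnegative, since their product is a square.
Therefore
\[
\Delta\ln V=\sum_{i,j,k}\Big(1+\frac{\lambda_i\lambda_j
+\lambda_j\lambda_k+\lambda_k\lambda_i}{3}\Big)h_{ijk}^2
\geq\Big(1-\frac{2\kappa}{3}\Big)|h|^2.
\]
Taking $f=\ln V$ in (\ref{small}) gives $\liminf_{R\to\infty}E(R)=0$, and
Proposition \ref{flat} applies.
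\end{proof}

The same lines prove Theorem B when $Q_\lambda(h)\geq c|h|^2$ for a fixed
$c>0$. It remains to deal with degeneration of $Q_\lambda$. We shall
control the gradients of
\[
\sigma=\sum_iu_{ii}\qquad\text{and}\qquad\tau=\frac12\sum_{i,j}u_{ij}^2,
\]
and recover all of $D^3u$ from them.

\begin{pro}\label{algebra}
Let $Q_\lambda$ be nonnegative on $\mathcal H$, with
$\min_i|\lambda_i|\leq\sqrt3$. Suppose $h\in\mathcal H$ satisfies
$Q_\lambda(h)=0$ and $\sum_i\lambda_ih_{iik}=0$ for all $k$. Then
$\sum_iq(\lambda_i)h_{iik}=0$ for every function $q$ and all $k$.
\end{pro}

\begin{proof}
As in \cite[Lemma 2.1]{wy}, collect terms to write
\[
Q_\lambda(h)=\sum_k\sum_ia_{ik}h_{iik}^2+2\sum_{i<j<k}b_{ijk}h_{ijk}^2,
\]
where $a_{kk}=1+\lambda_k^2$, $a_{ik}=3+\lambda_i^2+2\lambda_i\lambda_k$
for $i\neq k$, and
$b_{ijk}=3+\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i$. The
displayed components of $h$ are independent apart from the relations
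$\sum_ih_{iik}=0$. Hence $b_{ijk}\geq0$ for distinct $i,j,k$, and each
form $\sum_ia_{ik}t_i^2$ is nonnegative on the hyperplane $\sum_it_i=0$.

Fix $k$, and put $a_i=a_{ik}$ and $t_i=h_{iik}$. For distinct $i,j,k$,
\begin{equation}\label{ab}
a_i+(\lambda_j-\lambda_i)(\lambda_i+\lambda_k)=b_{ijk}\geq0.
\end{equation}
Exchanging $i$ and $j$ and adding, we get
\begin{equation}\label{aa}
a_i+a_j\geq(\lambda_i-\lambda_j)^2.
\end{equation}
Since $Q_\lambda(h)=0$, the vector $t$ minimizes $\sum a_it_i^2$ on the
hyperplane. So there is a number $\mu$ with $a_it_i=\mu$ for all $i$.

Suppose $\mu=0$. If $t_i\neq0$, then $a_i=0$, and in particular
$i\neq k$. By (\ref{aa}), $\lambda_i$ is the same for all such $i$. The
conclusion follows from $\sum t_i=0$.

Suppose $\mu\neq0$. Then $\sum1/a_i=\sum\lambda_i/a_i=0$. So $a_m<0$ for
some $m\neq k$, and all other $a_i$ are positive by (\ref{aa}). Replacing
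$\lambda$ by $-\lambda$ if necessary, assume $\lambda_k\geq0$. From
\[
a_m=(\lambda_m+\lambda_k)^2+3-\lambda_k^2<0
\]
we get $\lambda_k>\sqrt3$ and $\lambda_m<0$. In the equation
$\sum_{i\neq m}(\lambda_i-\lambda_m)/a_i=0$ the term $i=k$ is positive,
so $\lambda_l<\lambda_m$ for some $l\neq k,m$. By (\ref{ab}),
\[
(\lambda_j-\lambda_m)(\lambda_m+\lambda_k)\geq-a_m>0
\qquad\text{for all }j\neq k,m.
\]
Taking $j=l$ shows that $\lambda_m+\lambda_k<0$. Consequently
$\lambda_j<\lambda_m<-\lambda_k<-\sqrt3$ for all $j\neq k,m$. This
contradicts $\min_i|\lambda_i|\leq\sqrt3$.
\end{proof}

Planes whose slopes are all large are handled by a rotation.

\begin{pro}\label{barrier}
Assume the hypotheses of Theorem B, and let
$P=|\nabla\sigma|^2+|\nabla\tau|^2$. For each $\epsilon>0$ there is a
bounded smooth function $f$ on $\Sigma$ such that
\[
P\leq\epsilon|h|^2+\Delta f.
\]
\end{pro}

\begin{proof}
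On the open set $U\subset\Sigma$ where every $|\lambda_i|>1$, let
\[
w=\sum_i\ln\frac{\lambda_i^2+1}{\lambda_i^2-1}>0.
\]
The unitary maps $(x,y)\mapsto(x\mp y,\,y\pm x)/\sqrt2$ take a
neighborhood of any point of $U$ to minimal Lagrangian graphs with slopes
$\lambda_i^\pm=(\lambda_i\pm1)/(1\mp\lambda_i)$. They carry the $e_i$ to
the corresponding bases for the new graphs, up to signs. The new volume
elements satisfy $\ln V^++\ln V^-=w+n\ln2$. All $\lambda_i^+$ are
negative and all $\lambda_i^-$ are positive, so Proposition \ref{volume}
gives
\[
e_k(w)=\sum_i(\lambda_i^++\lambda_i^-)h_{iik},\qquad
\Delta w=Q_{\lambda^+}(h)+Q_{\lambda^-}(h)\geq2|h|^2.
\]
Choose a smooth nondecreasing function $\chi$ with $\chi'=1$ on $[0,n]$
and $\chi=0$ on $[n+1,\infty)$. Put $\phi=\chi(w)$ on $U$ and $\phi=0$
elsewhere. Then $\phi$ is bounded, and it is smooth because $w\to\infty$
as $\min_i|\lambda_i|$ decreases to $1$. We have
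\begin{align*}
\Delta\phi&=\chi'(w)\Delta w+\chi''(w)|\nabla w|^2
\quad\text{on $U$},\qquad\Delta\phi=0\quad\text{elsewhere},\\
\Delta V&=VQ_\lambda(h)+V\sum_k\Big(\sum_i\lambda_ih_{iik}\Big)^2,\\
P&=\sum_k\Big(\sum_i(1+\lambda_i^2)h_{iik}\Big)^2
+\sum_k\Big(\sum_i\lambda_i(1+\lambda_i^2)h_{iik}\Big)^2.
\end{align*}
These formulas express $\Delta\phi$, $\Delta V$ and $P$ as continuous
functions of $(\lambda,h)$, quadratic in $h$. We regard them as functions
on the compact set
\[
Z=\{(\lambda,h)\in[-K,K]^n\times\mathcal H:\
Q_\lambda\geq0\text{ on }\mathcal H,\ |h|=1\}.
\]
On $Z$ we have $\Delta V\geq0$ and $P\leq C_0$ for some $C_0>0$.

We claim that $P\leq C_0\Delta\phi$ at every point of $Z$ where
$\Delta V=0$. If all $|\lambda_i|>\sqrt3$, then $w<n\ln2<n$, so
$\Delta\phi=\Delta w\geq2$. Otherwise Proposition \ref{algebra} applies.
It gives $P=0$, and also $\nabla w=0$ if $w$ is defined, so that
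$\Delta\phi\geq0$. The claim holds in both cases.

Hence $\Delta V$ has a positive lower bound on the compact subset of $Z$
where $P-C_0\Delta\phi\geq\epsilon$. For a large constant $L>0$ it
follows that
\[
P\leq\epsilon+C_0\Delta\phi+L\Delta V\qquad\text{on }Z.
\]
By homogeneity in $h$, the function $f=C_0\phi+LV$ has the required
property.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $T(R)=R^{2-n}\int_\Sigma\eta^3P$. Every smooth function $u$ satisfies
the Euclidean identity
\[
|D^3u|^2=|D\sigma|^2+\operatorname{div}(D\tau-D^2u\,D\sigma).
\]
Multiply by $R^{2-n}\eta^3$ and integrate by parts over $\R^n$. Since
$|D\eta|\leq C/R$ and $\int_\Sigma\eta\leq CR^n$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{ET}
E\leq CT+CR^{1-n}\int_\Sigma\eta^2\sqrt P\leq C(T+\sqrt T).
\end{equation}
Given $\epsilon>0$, Proposition \ref{barrier} and (\ref{small}) provide
arbitrarily large $R$ at which
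\[
T\leq\epsilon E+\epsilon\leq C\epsilon(T+1),
\]
with $C$ independent of $\epsilon$. If $C\epsilon\leq\frac12$, then
$T\leq2C\epsilon$ at these radii. Thus $\liminf_{R\to\infty}T(R)=0$. By
(\ref{ET}), $\liminf_{R\to\infty}E(R)=0$, and $\Sigma$ is a plane by
Proposition \ref{flat}.
\end{proof}

We close with a remark on the auxiliary Theorem C of \cite{tw}. Its
region is defined by
$\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i\geq0$ for
distinct $i,j,k$, and is described there as less general than that of
Theorem B. It is not always contained in the latter, however. For $n=4$
it contains $\lambda=(-3,6,6,6)$, and the tensor in $\mathcal H$ whose
nonzero components, up to symmetry, are $h_{114}=-5$,
$h_{224}=h_{334}=1$ and $h_{444}=3$ has $Q_\lambda(h)=-45$. We make no
claim about the part of that region where $Q_\lambda$ is indefinite.

\end{document}
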